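\documentclass[10pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{cor}{Corollary}
\newtheorem{question}{Question}
\newcommand{\eps}{\varepsilon}
\newcommand{\lc}{\ell_{\rm crit}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{How Much Do Read Errors Matter for Genome Assembly?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
With error-free reads, the read length and coverage needed to assemble a genome are governed by
its exact repeats. With random read errors, comparable results have required a probabilistic model
of the genome. We give matching bounds for an arbitrary genome and any informative substitution
channel. They depend on one statistic, the \emph{soft copy number} $Z$, which counts the copies of
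a window with weights that decay exponentially in Hamming distance. Once reads are a constant
factor longer than the noiseless critical length, the coverage needed for perfect assembly lies
between $Z$ and $Z^{1+\eps}$, up to logarithmic factors and a constant factor in read length.
The upper bound is attained by a single assembler that knows only the channel and the genome
length $G$. The lower bound applies even to checking one base of a known reference. It follows
that, at polylogarithmic coverage, errors raise the critical read length by a factor of at most
$O(\log G)$, and that some genomes pay this factor.
\end{abstract}

\section{Introduction}

A shotgun sequencer reports $N$ fragments of length $L$, called reads, from unknown positions of
a genome of length $G$. A sequencing experiment is described by the read length, the error rate
and the coverage depth $c=NL/G$. Which combinations of the three carry enough information to
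reconstruct the genome exactly?

For error-free reads the answer is well understood. Bresler, Bresler and Tse \cite{BBT}, building
on Ukkonen \cite{Ukk} and Pevzner \cite{Pev}, bounded the feasible region of an arbitrary genome
in terms of its exact repeats. These repeats define a critical read length $\lc$. At a constant
factor above $\lc$, coverage of the Lander--Waterman order $\log G$ \cite{LW} suffices.

For noisy reads, most results assume a model of the genome. Motahari, Ramchandran, Tse and Ma
\cite{MRTM} showed that, for an i.i.d.\ genome, errors below a certain rate do not change the
noiseless limits of \cite{MBT}. Lam, Khalak and Tse \cite{LKT} treated a random genome with a few
planted approximate repeats. Ganguly, Mossel and R\'acz \cite{GMR} obtained approximate
reconstruction of random sequences from reads with bounded edit errors.

The work closest to ours is that of Shomorony, Courtade and Tse \cite{SCT}, which allows an
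arbitrary genome. There, one read starts at each position, and an adversary erases at most $D$
symbols per read and per base. Assembly is shown to be possible if $L>k+D\cdot M$ for some
$k\ge\lc$, where $M$ counts approximate copies of length $k+1$. This condition cannot hold once
$M$ reaches the inverse of the erasure rate, and it has no matching converse. That paper leaves
open both random errors and the coverage needed under shotgun sampling.

We address the two together. Write $s_i^\ell$ for the length-$\ell$ window of the genome $s$ at
position $i$, and $d$ for Hamming distance. The soft copy number is
\[
Z_s(\ell)=\max_i\sum_{j=1}^G e^{-d(s_i^\ell,\,s_j^\ell)} .
\]
We prove that for every $\eps>0$ there are constants $K,a,C$, depending only on $\eps$ and the
channel, with the following property. For every genome and every $L\ge K\lc$, the least coverage
$c^*$ at which the genome can be assembled with error probability $\delta$ satisfies
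\begin{equation}\label{eq:main}
a\,Z_s(KL)\log\frac1{4\delta}\;\le\;c^*\;\le\;
C\,Z_s(\lfloor L/K\rfloor)^{1+\eps}\Big(\log\frac G\delta+\log^2L\Big).
\end{equation}
Thus a family of $m$ nearly identical repeats multiplies the required coverage by about $m$,
however its variants are arranged, until the reads become long enough to tell the copies apart.
If a larger power of the soft copy number is acceptable, reads of length $(1+\eps)\lc$ suffice.

The main tool is an inequality that bounds how much read errors can shrink the distance between
two spectra. It is related to noisy population recovery, where a distribution on $k$ strings is
learned from noisy samples. We borrow the plan of first localizing and then applying M\"obius
inversion from Lovett and Zhang \cite{LZ} and De, Saks and Tang \cite{DST}. We also borrow the use
of complex analysis on a short arc from \cite{BE,MS,DOS,PSW}. The bound of \cite{DST} is a large
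power of $k$, which here would be $G$. We need a local density in place of $k$, an exponent
close to one, and no assumption on the competing sequence. The second tool is a quantitative form
of Ukkonen's theorem, which lets us compare the genome with all other sequences at a
polylogarithmic cost.

\section{Problem Setting}

A \emph{sequence} is a circular string of length $G$ over
$\Sigma=\{\mathtt A,\mathtt C,\mathtt G,\mathtt T\}$. Positions are taken modulo $G$, and
rotations of a sequence are identified. A word \emph{occurs} in a sequence at position $i$ if it
starts at $i$ in the periodic extension. As in \cite{SCT}, the genome $s$ has minimum period $G$.
The other sequences $s'$ with which it is compared are unrestricted. Logarithms are natural,
$2\le L\le G$, and $0<\delta<1/4$.

\subsection{The Shotgun Read Model}

The \emph{$L$-spectrum} of $s$ is the counting measure $\mu_s(x)=|\{i:s_i^L=x\}|$ on $\Sigma^L$.
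The reads $r_1,\dots,r_N$ are independent. Each is a noisy copy of $s_i^L$, where $i$ is uniform
and is not revealed.

\subsection{Random Error Model}

Each base of each read passes independently through a channel $W(y|a)$ with a finite output
alphabet. We use the same letter for the product channel on words. A read then has law $Q_s/G$,
where
\[
Q_s(y)=W\mu_s(y)=\sum_x\mu_s(x)W(y|x).
\]
We assume throughout that the four rows of $W$ are linearly independent. This covers symmetric
substitutions at any rate other than $3/4$, erasures at any rate below one, and combinations of
the two. For lower bounds we also assume that the rows have the same support, so that
\[
\gamma=\max_{a,b\in\Sigma}\sum_y W(y|a)^2/W(y|b)<\infty .
\]
This holds whenever every substitution has positive probability.

An assembler that always prints $s$ needs no reads, so a lower bound for a fixed genome needs
some care. Let $c^*(s,L,\delta)$ be the least coverage at which some test, possibly designed for
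$s$, accepts reads from $s$ with probability at least $1-\delta$, and accepts reads from any other
sequence with probability at most $\delta$. An assembler that finds $s$ reliably, and rarely
prints $s$ when it is wrong, yields such a test.

\begin{question}
How does $c^*(s,L,\delta)$ depend on the genome, and can one assembler approach it without
knowing the genome in advance?
\end{question}

\section{Assembly in the Noiseless Case}

A \emph{repeat} is a pair of occurrences of a word that are preceded by different letters and
followed by different letters. Two repeats are \emph{interleaved} if their starting positions
alternate around the circle. Following \cite{BBT}, let $\lc=\lc(s)$ be the least $\ell\ge1$ such
that no word of length $\ell$ occurs three times in $s$ and no two repeats of length at least
$\ell$ are interleaved.

\begin{theorem}[\cite{Ukk,Pev,BBT}]
If $L>\lc$, then $s$ is the only sequence with spectrum $\mu_s$.
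\end{theorem}

The condition is also necessary, except when the obstruction is a triple occurrence inside a
tandem array. Notice that $s$ may contain two-copy repeats far longer than $\lc$.

With noise, uniqueness is not enough. We must also know that few sequences have a spectrum
\emph{close} to $\mu_s$. Cut the $G$ positions into consecutive intervals of length $L$, the last
possibly shorter, and call them \emph{tiles}.

\begin{lemma}\label{lem:stab}
Let $0<\eps\le1$ and $L\ge(1+\eps)\lc(s)$. Let $s'\ne s$ and $F=\|\mu_{s'}-\mu_s\|_1$.
Then one can declare $h$ tiles \emph{irregular}, with
\[
1\le h\le 900F/(\eps^2L),
\]
so that the length-$L$ windows of $s'$ starting in any run of consecutive regular tiles are
consecutive windows of $s$.
\end{lemma}

The lemma implies Theorem 1 and is proved in Section~\ref{sec:stab}.

\section{Main Results}

For $\lambda>0$, define
\[
Z_s(\ell,\lambda)=\max_i\sum_{j=1}^G e^{-\lambda d(s_i^\ell,\,s_j^\ell)},
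\]
so that $Z_s(\ell)=Z_s(\ell,1)$. This quantity lies in $[1,G]$ and is nonincreasing in both
arguments. The next lemma shows that changing $\lambda$ costs only a constant factor in $\ell$.

\begin{lemma}\label{lem:Z}
(a) $Z_s(K\ell,\lambda/K)\le Z_s(\ell,\lambda)$ for every integer $K\ge1$.\\
(b) $\sum_j e^{-2\lambda d(x,s_j^\ell)}\le Z_s(\ell,\lambda)$ for every word $x\in\Sigma^\ell$.
\end{lemma}
\begin{proof}
For (a), split each window into $K$ blocks and apply H\"older's inequality to the sum over $j$.
For (b), let $s_i^\ell$ be a window nearest to $x$. Then
$d(s_i^\ell,s_j^\ell)\le2d(x,s_j^\ell)$ for all $j$.
\end{proof}

We say that a sequence $s_1$ \emph{beats} a sequence $s_2$ if
\[
\sum_{n=1}^N\frac{Q_{s_1}(r_n)-Q_{s_2}(r_n)}{Q_{s_1}(r_n)+Q_{s_2}(r_n)}>0,
\]
with $0/0=0$. The \emph{tournament assembler} outputs the sequence that beats all others, if there
is one. Replacing the log-likelihood ratio by a bounded function is an idea from robust
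estimation; see \cite{BBS}. Here it limits what a wrong sequence can gain by copying a noisy read.

\begin{theorem}\label{thm:ach}
For every $\eps\in(0,1]$ there are $\lambda,A,C>0$, depending only on $W$ and $\eps$, such that the
following holds for every genome $s$. Suppose that $L\ge(1+\eps)\lc$ and
\begin{equation}\label{eq:ach}
c\ge C\,Z_s(L,\lambda)^{1+\eps+A\lc/L}\Big(\log\frac G\delta+\log^2L\Big).
\end{equation}
Then, on reads from $s$, the tournament assembler outputs $s$ with probability at least
$1-\delta$. On reads from any $s'\ne s$, the probability that $s$ beats $s'$ is at most $\delta$.
\end{theorem}

\begin{theorem}\label{thm:conv}
Let $\gamma<\infty$ and $\lambda_1=\log(2\gamma)$. For every $s$ and $L$ there is a sequence $s'$,
differing from $s$ in one base, such that any test between $s$ and $s'$ with both error
probabilities at most $\delta$ requires
\[
c\ge\frac1{2\gamma}\,Z_s(2L,\lambda_1)\log\frac1{4\delta}.
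\]
\end{theorem}

Together, the two theorems answer Question 1.

\begin{cor}\label{cor:char}
Let $\gamma<\infty$ and $\eps\in(0,1]$. There are $K,a,C>0$ such that $c^*(s,L,\delta)$ satisfies
\eqref{eq:main} for every genome $s$ and every $L\ge K\lc$. The tournament assembler succeeds with
probability at least $1-\delta$ at the coverage on the right side of \eqref{eq:main}.
\end{cor}
\begin{proof}
Apply Theorem~\ref{thm:ach} with $\eps/2$, and take an integer
$K\ge\max(2A/\eps,\,1/\lambda,\,2\lceil\lambda_1\rceil)$. By Lemma~\ref{lem:Z}(a) and monotonicity,
$Z_s(L,\lambda)\le Z_s(\lfloor L/K\rfloor)$ and $Z_s(2L,\lambda_1)\ge Z_s(KL)$.
The test that accepts when $s$ beats all other sequences gives the upper bound on $c^*$.
Theorem~\ref{thm:conv} gives the lower bound.
\end{proof}

Within the slack of \eqref{eq:main}, then, assembling a genome from nothing takes no more data than
confirming its hardest single base when all the other bases are known.

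Like the conditions in \cite{SCT}, our condition can be checked after assembly. Split the reads
into two halves and let $\hat s$ be the output on the first. Certify $\hat s$ if it satisfies the
hypotheses of Theorem~\ref{thm:ach} at the coverage of one half, and beats all other sequences on
the second half. Whatever the true sequence is, a wrong one is certified with probability at most
$\delta$. A true genome that satisfies the hypotheses is certified with probability at least
$1-2\delta$.

We can also determine the worst-case cost of errors in terms of $\lc$ alone. Recall that
error-free reads of length $2\lc$ suffice at coverage $O(\log(G/\delta))$ \cite{BBT}.

\begin{cor}\label{cor:log}
There are $a,C>0$, depending only on $W$, with the following properties.\\
(a) Every genome is assembled with probability at least $1-\delta$ when $L\ge C\lc\log G$ and
$c\ge C(\log(G/\delta)+\log^2L)$.\\
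(b) If $\gamma<\infty$, there are arbitrarily long genomes with $c^*(s,L,1/8)\ge a\sqrt G$ for all
$L\le a\lc\log G$.
\end{cor}
\begin{proof}
(a) A window contains $K=\lfloor L/\lc\rfloor$ disjoint blocks of length $\lc$. At most one other
window agrees with it on more than $K/2$ of them, since otherwise some block would occur three
times. Hence $Z_s(L,\lambda)\le2+Ge^{-\lambda K/2}\le3$ for large $C$, and
Theorem~\ref{thm:ach} applies.

(b) Concatenate the words $\mathtt C\mathtt A^k$ for $k=m,\dots,2m-1$. A window of length $4m$
contains two successive $\mathtt C$'s, and their spacing identifies its position. So $\lc\le4m$.
A window of length $2L$ contains at most $2L/m+1$ letters $\mathtt C$, so any two such windows are
at distance at most $4L/m+2\le16L/\lc+2$. Therefore
$Z_s(2L,\lambda_1)\ge G\exp(-\lambda_1(16L/\lc+2))$. Now apply Theorem~\ref{thm:conv}.
\end{proof}

Finally, at polynomial coverage, errors cost no read length at all. For bit-flip noise, a
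polynomial bound with $G$ in place of $Z_s$ also follows from \cite{DST}.

\begin{cor}\label{cor:poly}
There are $\lambda,A,C>0$, depending only on $W$, such that if $s$ is the only sequence with spectrum
$\mu_s$ and $c\ge CL(L+\log(1/\delta))Z_s(L,\lambda)^A$, then the tournament assembler outputs $s$
with probability at least $1-\delta$.
\end{cor}

\section{Spectrum Separation}

We begin by replacing $W$ with a convenient weaker channel. From one read it produces two views of
the same window, with independent noise.

\begin{lemma}\label{lem:views}
There is $\sigma\in(0,1/2]$, depending only on $W$, such that for every $\rho\in(0,\sigma]$ the channel
\[
T(y,B|a)=2^{-8}(1+\sigma y_a)(1+\rho B_a),\qquad y,B\in\{\pm1\}^\Sigma,
\]
can be obtained by post-processing the output of $W$. Let $V(y|a)=2^{-4}(1+\sigma y_a)$ and
$\kappa=\sigma^2$. For all words $x,x'$ of equal length and all $t\in[0,1]$,
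\begin{equation}\label{eq:chern}
\sum_yV(y|x)^{1-t}V(y|x')^t\le e^{-\kappa t(1-t)d(x,x')}.
\end{equation}
\end{lemma}
\begin{proof}
Let $U_0$ be a right inverse of the matrix $W$. Put $U=U_0+(\one-U_0\one)v^{\sf T}$, where
$v^{\sf T}\one=1$. Then $WU=I$ and $U\one=\one$. Each entry of $T$ is $2^{-8}(1+e)$ with
$|e|\le3\sigma$. So for small $\sigma$ the matrix $UT$ is stochastic, and $W(UT)=T$.
For a uniform sign $\xi$, the binomial series gives $\E(1+\sigma\xi)^t\le1-t(1-t)\sigma^2/2$.
Each coordinate where $x$ and $x'$ differ contributes two such factors to \eqref{eq:chern}, with
exponents $t$ and $1-t$.
\end{proof}

We measure the distance between two read distributions by the triangular discrimination
\[
\Delta(s,s')=\sum_y\frac{(Q_s(y)-Q_{s'}(y))^2}{Q_s(y)+Q_{s'}(y)} .
\]
Being an $f$-divergence, it cannot increase under post-processing. Without noise it is of the same
order as $\|\mu_s-\mu_{s'}\|_1$. The next theorem says that noise divides it by little more than
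the soft copy number of $s$.

\begin{theorem}\label{thm:sep}
For every $\eps\in(0,1]$ there are $\lambda\in(0,\kappa/16]$ and $a,A>0$, depending only on $W$ and
$\eps$, such that for every genome $s$ and every sequence $s'$,
\[
\Delta(s,s')\ge\frac{a\,\|\mu_{s'}-\mu_s\|_1}{Z_s(L,\lambda)^{1+\eps+A/K}},
\qquad K=\max(1,\lfloor L/\lc(s)\rfloor).
\]
\end{theorem}

We first deduce the achievability results and then prove Theorem~\ref{thm:sep}. In this section
$\mu=\mu_s$, $\mu'=\mu_{s'}$, $f=\mu'-\mu$, $F=\|f\|_1$, $Q=Q_s$, $Q'=Q_{s'}$ and
$Z=Z_s(L,\lambda)$. The letters $a$ and $C$, when used as constants, denote positive numbers that
depend only on $W$ and $\eps$ and may change from line to line.

\subsection{From Separation to Assembly}

\begin{lemma}\label{lem:test}
Let $\tilde Q\ge0$ have total mass at most $G$. Put $\tilde\psi=(\tilde Q-Q)/(\tilde Q+Q)$ and
$\Gamma=-\sum_yQ\tilde\psi$. Then $\Gamma\ge0$, and on reads from $s$,
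\[
\Pr\Big[\sum_n\tilde\psi(r_n)\ge-\frac{N\Gamma}{2G}\Big]\le e^{-N\Gamma/(32G)}.
\]
If $\tilde Q=Q'$, then $\Gamma=\Delta(s,s')/2$.
\end{lemma}
\begin{proof}
Writing $2Q=(Q+\tilde Q)-(\tilde Q-Q)$ gives
$2\Gamma=\sum\tilde\psi^2(Q+\tilde Q)+G-\sum\tilde Q$. This proves the last assertion. It also shows
that $X=\tilde\psi(r_1)$, which has mean $-\Gamma/G$ and satisfies $|X|\le1$, has second moment at
most $2\Gamma/G$. Using $e^x\le1+x+x^2$ for $|x|\le1$, we get $\E e^{X/8}\le e^{-3\Gamma/(32G)}$.
Markov's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:poly}]
At most $(2\cdot4^L)^F$ spectra lie at $\ell_1$-distance $F$ from $\mu$. By Theorem~\ref{thm:sep}
with $\eps=1$ and Lemma~\ref{lem:test}, $s$ fails to beat a given one with probability at most
$\exp(-acF/(LZ^{2+A}))$. Sum over these spectra and over $F\ge1$.
\end{proof}

This union bound loses a power of $L$, because a rival can contain long stretches of arbitrary
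letters. To avoid the loss, we take a union bound only over the part of a rival that is close to
$s$, and show separately that the rest can account for very few reads.

\begin{proof}[Proof of Theorem~\ref{thm:ach}]
Apply Theorem~\ref{thm:sep} with $\eps/2$, and let $\alpha=1+\eps/2+A/K$ be its exponent. Note that
$1/K\le2\lc/L$. By Lemma~\ref{lem:stab}, there is a constant $a_1\in(0,1]$ such that a rival
$s'\ne s$ with $h$ irregular tiles satisfies $\Delta(s,s')/2\ge a_1hL/Z^\alpha$. Put
\[
u=\frac{a_1c}{Z^\alpha},\qquad
D_0=\Big\lceil\frac{16}\kappa\log\frac{16Z^{1+\alpha}}{a_1}\Big\rceil\le C\log(2Z).
\]
Then $N\Delta(s,s')/(2G)\ge hu$. Since $\log(2Z)\le CZ^{\eps/2}$, condition \eqref{eq:ach}, with $A$
doubled and its constant large enough, makes $u$ at least any desired constant multiple of
\begin{equation}\label{eq:u}
\log(G/\delta)+D_0\log L+\log^2L .
\end{equation}
The last assertion of the theorem now follows from Lemma~\ref{lem:test} with $s$ and $s'$
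exchanged, which gives the bound $e^{-u/32}\le\delta$. From here on the reads come from $s$.

For $x\in\Sigma^L$ let $D(x)=\min_id(x,s_i^L)$. At most $G(4L)^D$ words have $D(x)\le D$. We will
use twice that two windows starting in the same tile, together with their offset, determine all
windows that start between them.

\emph{Near windows.} Let $\tilde\mu$ be the restriction of $\mu'$ to $\{D(x)\le D_0\}$, and let
$\tilde Q=W\tilde\mu$. We count the possible $\tilde\mu$ for a given $h$. There are at most $h$
maximal runs of regular tiles. Each is described by a position in $s$ and a length. The
contribution of an irregular tile is empty, or is determined by its first and last windows with
$D(x)\le D_0$ and their offset. Hence there are at most $\exp(Ch(\log G+D_0\log L))$ possibilities.

Let $\psi=(Q'-Q)/(Q'+Q)$. Since $\tilde Q\le Q'$, we have $\tilde\psi\le\psi$. So
$\Gamma\ge\Delta(s,s')/2$ and $N\Gamma/G\ge hu$. Apply Lemma~\ref{lem:test} and sum over the pairs
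$(h,\tilde\mu)$ that arise from rivals. By \eqref{eq:u}, with probability at least $1-\delta/2$,
\begin{equation}\label{eq:near}
\sum_n\tilde\psi(r_n)\le-hu/2\qquad\text{for every rival.}
\end{equation}

\emph{Far windows.} Put $D_j=2^jD_0$ and $\theta_j=\kappa D_j/16\ge2^j$. Only levels with $D_j<L$
matter, and there are at most $1+\log_2L\le L$ of them. A \emph{patch} of level $j$ is a nonempty
multiset that arises as the windows with $D_j<D(x)\le2D_j$ starting in one tile of some sequence.
There are at most $LG^2(4L)^{4D_j}$ such patches, and each has at most $L$ windows.

For a patch $\Pi$ of level $j$ let $R_\Pi=\sum_{x\in\Pi}W(\cdot|x)$ and $X_\Pi=\min(1,R_\Pi/Q)$.
Use $\min(Q,R_\Pi)\le\sqrt{QR_\Pi}$ and the subadditivity of the square root. Post-processing can
only increase a Bhattacharyya coefficient, so \eqref{eq:chern} at $t=1/2$ also holds for $W$.
This gives
\[
N\,\E X_\Pi(r_1)\le\frac NG\sum_{x\in\Pi}\sum_ie^{-\kappa d(x,s_i^L)/4}
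\le c\,Z\,e^{-\kappa D_j/8}=cZe^{-2\theta_j}.
\]
The second inequality uses $d(x,s_i^L)>D_j$, Lemma~\ref{lem:Z}(b) and $2\lambda\le\kappa/8$.
Since $X_\Pi\in[0,1]$, we have $\E e^{\theta X_\Pi}\le1+e^\theta\E X_\Pi$. Therefore
\[
\Pr\Big[\sum_nX_\Pi(r_n)\ge k\Big]\le\exp(cZe^{-\theta_j}-\theta_jk)\le\exp(u/16-\theta_jk),
\]
by the choice of $D_0$. Define $k_j$ by
$\theta_jk_j=u/16+\log(2L^2G^2/\delta)+4D_j\log(4L)$. With probability at least $1-\delta/2$, every
patch of every level $j$ has $\sum_nX_\Pi(r_n)<k_j$. Moreover, by \eqref{eq:u},
\[
\sum_jk_j\le u/8+C(\log(G/\delta)+\log^2L)<u/4 .
\]

\emph{Conclusion.} For a rival with $h$ irregular tiles, $R=Q'-\tilde Q$ is a sum of terms $R_\Pi$,
with at most $h$ patches of each level. Wherever $Q>0$,
\[
\psi-\tilde\psi=\frac{2QR}{(Q+Q')(Q+\tilde Q)}\le2\min(1,R/Q)\le2\sum_\Pi X_\Pi .
\]
With \eqref{eq:near}, this gives $\sum_n\psi(r_n)\le-hu/2+2h\sum_jk_j<0$. So $s$ beats every rival.
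\end{proof}

\subsection{Proof of Theorem~\ref{thm:sep}}

The first view in Lemma~\ref{lem:views} selects a window $o$ of $s$ near the source of the read.
The second view detects sets of differences from $o$. We then show that these signals cannot all
cancel. Fix
\[
\eta=\eps/4,\qquad\lambda=\kappa\eta/4,\qquad\rho=\kappa\eta/16,\qquad t=\rho^2/3,\qquad z=3Z,
\]
and let $a_0=\sigma^4/5$. Write $\Delta=\Delta(s,s')$. We may assume that $F>0$ and
$9\Delta\le a_0F/4$, since otherwise the theorem is immediate.

\medskip\noindent\emph{Step 1: localization.}
Let $P=V\mu$ and $P'=V\mu'$. Given the first view $y$, draw $o$ from the posterior
$\pi(o|y)=\mu(o)V(y|o)/P(y)$. Write $\omega=(y,o)$ and
\[
k(\omega|x)=V(y|x)\pi(o|y),\qquad p(\omega)=P(y)\pi(o|y).
\]
Let $\E_x$ denote expectation under $k(\cdot|x)$. Let $\nu$ be the probability measure
$|f(x)|k(\omega|x)/F$ on pairs $(x,\omega)$.

Call $y$ \emph{balanced} if $P'(y)\le2P(y)$. An unbalanced $y$ has
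$P+P'\le9(P'-P)^2/(P+P')$. As $|f|\le\mu+\mu'$, data processing gives
\begin{equation}\label{eq:unbal}
\nu(y\text{ is unbalanced})\le9\Delta/F\le a_0/4 .
\end{equation}

Suppose $f(x)\neq0$ and $y$ is balanced. Then $V(y|x)\le P(y)+P'(y)\le3P(y)$. For a window $o$ of
$s$, the ratio $V(y|o)/P(y)$ is thus at most $1$ and at most $3V(y|o)/V(y|x)$. It is therefore at
most the geometric mean of the two. By \eqref{eq:chern},
\[
\sum_{y\text{ balanced}}k(y,o|x)\le\sqrt3\,\mu(o)\,e^{-\kappa d(x,o)/4}.
\]
Put $d^*=d(x,o)\one\{y\text{ balanced}\}$. Lemma~\ref{lem:Z}(b) gives
$\E_xe^{\kappa d^*/8}\le1+\sqrt3Z\le z$. By Jensen's inequality, for every $x$ with $f(x)\ne0$,
\begin{equation}\label{eq:mom}
\E_xd^*\le(8/\kappa)\log z,\qquad\E_xe^{2\rho d^*}\le z^\eta .
\end{equation}

Next define
\[
M(\omega)=\sum_x(\mu+\mu')(x)\,k(\omega|x)\,e^{\rho d(x,o)} .
\]
Since $\mu+\mu'\le2\mu+|f|$,
\[
\frac{M(\omega)}{p(\omega)}\le2\sum_{x'}\pi(x'|y)e^{\rho d(x',o)}
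+\frac1{p(\omega)}\sum_{x'}|f(x')|k(\omega|x')e^{\rho d(x',o)} .
\]
Integrate this against $\nu$ over balanced $y$. In the first term, use
$d(x',o)\le d(x,x')+d(x,o)$. Given $y$, the points $x'$ and $o$ are independent with the same law,
so Cauchy--Schwarz and \eqref{eq:mom} bound this term by $2z^\eta$. In the second term, use that
the $\omega$-marginal of $\nu$ is at most $3p(\omega)/F$ for balanced $y$. Then \eqref{eq:mom}
bounds this term by $3z^\eta$.

Call $\omega$ \emph{good} if $y$ is balanced and $M(\omega)\le\Theta\,p(\omega)$, where
$\Theta=20z^\eta/a_0$. Markov's inequality and \eqref{eq:unbal} give
\begin{equation}\label{eq:good}
\nu(\omega\text{ is not good})\le a_0/2 .
\end{equation}

\medskip\noindent\emph{Step 2: choosing a block.}
Partition the $L$ coordinates into $K$ intervals, each of length at least $\lc$ if $K\ge2$.
By \eqref{eq:mom}, one of them, say $I$, satisfies
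\begin{equation}\label{eq:block}
\E_\nu\big[d(x_I,o_I)\one\{y\text{ balanced}\}\big]\le\frac{8\log z}{\kappa K}.
\end{equation}
For $\xi\in\Sigma^I$, let $f^\xi$ be the restriction of $f$ to the fiber $\{x:x_I=\xi\}$, and put
$f_\omega(\xi)=\sum_xf^\xi(x)k(\omega|x)$. We claim that
\begin{equation}\label{eq:fiber}
\sum_\omega|f_\omega(\xi)|=\|Vf^\xi\|_1\ge a_0\|f^\xi\|_1 .
\end{equation}
The equality follows by summing over $o$. If $K=1$ the fiber is a single point and the inequality
is clear. Otherwise the fiber has $\mu$-mass at most two, by the definition of $\lc$.

If its $\mu'$-mass is at least four, then $\|Vf^\xi\|_1\ge|\sum_xf^\xi(x)|\ge\|f^\xi\|_1/3$.
If not, then $\|f^\xi\|_1\le5$. Assuming $f^\xi\ne0$, pick $x$ in its support, and pick a set $J$ of
at most four coordinates on which $x$ differs from every other point of the support. The function
$\prod_{v\in J}(y_{v,x_v}/\sigma)$ has mean one under $V(\cdot|x)$ and mean zero under the other
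points. It is bounded by $\sigma^{-4}$. Hence $\|Vf^\xi\|_1\ge\sigma^4|f(x)|\ge\sigma^4$, which
proves \eqref{eq:fiber}.

By \eqref{eq:good} and \eqref{eq:fiber}, the weights $|f_\omega(\xi)|$ with $\omega$ good sum to at
least $a_0F/2$. By \eqref{eq:block}, the average of $d(\xi,o_I)$ under these weights is at most
$16\log z/(a_0\kappa K)$. Jensen's inequality now gives
\begin{equation}\label{eq:signal}
\sum_{\omega\text{ good}}\sum_\xi|f_\omega(\xi)|\,t^{d(\xi,o_I)}\ge aFz^{-C/K}.
\end{equation}

\medskip\noindent\emph{Step 3: bounding cancellation.}
Given $\omega$, let $S(x)=\{(v,x_v):v\in I,\ x_v\ne o_v\}$ be the set of differences between $x$ and
$o$ in the block. It determines $x_I$. For a set $E$ of (coordinate, letter) pairs,
$\zeta\in\mathbb C$ and $\tau>0$, put
\[
\hat f_\omega(E,\zeta)=\sum_{x:\,S(x)\supseteq E}f(x)k(\omega|x)\,\zeta^{|S(x)\setminus E|},
\qquad
\Phi(\zeta,\tau)=\sum_{\omega\text{ good}}\sum_E\tau^{|E|}\,|\hat f_\omega(E,\zeta)| .
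\]
Then $\Phi(0,t)$ is the left side of \eqref{eq:signal}. We have two upper bounds:
\[
\Phi(\zeta,t)\le F\quad\text{if }|\zeta|\le1-t,\qquad\qquad
\Phi(\zeta,t)\le\Phi(1,\,t+|\zeta-1|).
\]
The first holds because $\sum_{E\subseteq S}t^{|E|}|\zeta|^{|S\setminus E|}=(t+|\zeta|)^{|S|}$.
The second follows in the same way from the expansion
$\hat f_\omega(E,\zeta)=\sum_{E'\supseteq E}(\zeta-1)^{|E'\setminus E|}\hat f_\omega(E',1)$.

Replace each absolute value in $\Phi(\zeta,t)$ by the sign that is correct at $\zeta=0$. This gives
a polynomial in $\zeta$ that equals $\Phi(0,t)$ at the origin and has modulus at most
$\Phi(\zeta,t)$. On the circle $|\zeta|=1-t$ its modulus is at most $F$. On the arc
$|\arg\zeta|\le t$ of that circle we have $|\zeta-1|\le2t$, so its modulus is at most
$\Phi(1,\rho^2)$. The logarithm of the modulus is subharmonic, so
$\Phi(0,t)\le F^{1-t/\pi}\Phi(1,\rho^2)^{t/\pi}$. With \eqref{eq:signal}, this gives
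\begin{equation}\label{eq:Phi}
\Phi(1,\rho^2)\ge aFz^{-C/K}.
\end{equation}

\medskip\noindent\emph{Step 4: the second view.}
Abbreviate $\hat f_\omega(E)=\hat f_\omega(E,1)$. Given $\omega$, keep only the signs $B_{v,b}$ of
the second view with $v\in I$ and $b\neq o_v$. If the source window is $x$, their density with
respect to the uniform law is
\[
\prod_{e\in S(x)}(1+\rho B_e)=\sum_{E\subseteq S(x)}\rho^{|E|}\prod_{e\in E}B_e\;\le\;e^{\rho d(x,o)} .
\]
So at $\omega$, the image of $\mu+\mu'$ has density at most $M(\omega)$, and the image of $f$ has
Fourier coefficients $\rho^{|E|}\hat f_\omega(E)$. Data processing and Parseval's identity give
\begin{equation}\label{eq:pars}
\Delta\ge\sum_{\omega\text{ good}}\sum_E\rho^{2|E|}\,\frac{\hat f_\omega(E)^2}{M(\omega)} .
\end{equation}
Write $|\hat f|=(\hat f^2/M)^{1/3}\big(\sqrt{|\hat f|M}\big)^{2/3}$. H\"older's inequality and
\eqref{eq:pars} yield
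\begin{equation}\label{eq:hold}
\Phi(1,\rho^2)^3\le\Delta\,H^2,\qquad
H=\sum_{\omega\text{ good}}\sum_E\rho^{2|E|}\sqrt{|\hat f_\omega(E)|M(\omega)} .
\end{equation}
Because $f$ is integer valued, $\sqrt{|f|}\le|f|$. Hence
$\sqrt{|\hat f_\omega(E)|}\le\sum_{x:S(x)\supseteq E}|f(x)|\sqrt{k(\omega|x)}$. Sum over $E$, and use
$M\le\Theta p$ and $p(\omega)/k(\omega|x)=P(y)/V(y|x)$. This gives
\[
H\le\sqrt\Theta\,\sum_x|f(x)|\;\E_x\Big[\Big(\frac{P(y)}{V(y|x)}\Big)^{1/2}e^{\rho^2d^*}\Big].
\]
By subadditivity of $w\mapsto w^{1-\eta}$, \eqref{eq:chern} and Lemma~\ref{lem:Z}(b),
\[
\E_x\Big(\frac{P(y)}{V(y|x)}\Big)^{1-\eta}
\le\sum_{x'}\mu(x')e^{-\kappa\eta(1-\eta)d(x,x')}\le z .
\]
Apply H\"older's inequality with exponent $2(1-\eta)$, whose conjugate is at most $3$. By
\eqref{eq:mom}, $\E_xe^{3\rho^2d^*}\le z^\eta$. We obtain
\[
H^2\le\Theta F^2z^{1/(1-\eta)+2\eta/3}\le CF^2z^{1+3\eta}.
\]
Substituting this and \eqref{eq:Phi} into \eqref{eq:hold} gives
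$\Delta\ge aFz^{-1-3\eta-C/K}$. As $z=3Z$ and $3\eta\le\eps$, the theorem follows. \qed

\section{Stability of the Spectrum}\label{sec:stab}

We now prove Lemma~\ref{lem:stab}. Let $\ell=\lc(s)$, $g=\lceil(L-\ell)/2\rceil$ and $n=\ell+g-1$.
Then
\[
g\ge\eps L/4,\qquad L-n\ge g,\qquad 2g-1\le L,
\]
and a word of length $n$ contains $g$ windows of length $\ell$. Let $m(w)$ and $m'(w)$ count the
occurrences of a word $w$ in $s$ and in $s'$, and let $f=\mu_{s'}-\mu_s$. For $0\le t\le L-|w|$,
\begin{equation}\label{eq:marg}
m'(w)-m(w)=\sum_{x:\ w\text{ occurs in }x\text{ at offset }t}f(x).
\end{equation}

Call a repeat of $s$ \emph{long} if its word $R$ has length at least $n$. It has exactly two
copies. The \emph{core} of a copy is the interval of starting positions of its $\ell$-windows.
All cores are disjoint. Indeed, a position in a core shares its $\ell$-window with exactly one
other position, and extending that match in both directions recovers the copy.

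The \emph{exit} of a copy is the starting position of its last $n$-window. The exit and the next
$g-1$ positions lie in the core, so distinct exits are at least $g$ apart. Long repeats are not
interleaved, so the chords joining their pairs of exits do not cross.

If the copies appear in $s$ as $aRb$ and $a'Rb'$, call $R$ \emph{switched} when $aRb'$ or $a'Rb$
occurs in $s'$. Let $k$ be the number of switched repeats. Call a position $i$ of $s$ \emph{dirty}
if $m(w)\ne m'(w)$ for some word $w$ of length $n+1$ that begins or ends with $s_i^n$. Take a
maximal set of dirty positions at pairwise distance at least $g$, and let $J$ be its size.

\begin{claim}
$J\le2LF/g^2$.
\end{claim}
\begin{proof}
For each chosen position $i$, fix a word $w$ as in the definition. For each $0\le t<g$, use
\eqref{eq:marg} to fix a word $x$ with $f(x)\ne0$ that contains $w$ at offset $t$. For each
$0\le j<g$, map the triple $(i,t,j)$ to the pair consisting of $x$ and the offset of the resulting
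occurrence of $s_{i+j}^\ell$ in $x$. There are $Jg^2$ triples and at most $LF$ pairs. A pair
determines the word $s_{i+j}^\ell$, which leaves at most two choices for $i+j$. Each choice
determines $i$ and $j$, and then $t$.
\end{proof}

\begin{claim}
$k\le3J$.
\end{claim}
\begin{proof}
Assume $k\ge1$. Define a permutation $\tau$ of the positions of $s$ by $\tau(i)=i+1$, except that
$\tau(e)=e'+1$ and $\tau(e')=e+1$ for the two exits $e,e'$ of each switched repeat. The chords do
not cross, so $\tau$ has $k+1$ cycles, and each cycle contains the exit of a switched repeat.
We will show that each cycle contains a dirty position. This suffices: the dirty positions are
covered by $J$ intervals of length $2g-1$, and each interval contains at most two exits and so meets
at most three cycles.

Suppose that some cycle has no dirty position. Following it spells a periodic word $w$, whose
period is less than $G$. The $n$-window of $w$ at position $i$ of the cycle is $s_i^n$. Its
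$(n+1)$-window there is $s_{\tau(i)-1}^{n+1}$. Each $n$-window of $w$, and each of its one-letter
extensions, has the same count in $s$ and $s'$, and this count is at most two.

We show that every subword of $w$ occurs in $s'$. This is clear up to length $n+1$. Otherwise, let
$aRb$ be a shortest subword of $w$ that does not occur in $s'$, where $|R|\ge n$. Then $s'$ contains
$aR\bar b$ and $\bar aRb$ for some letters $\bar a\ne a$ and $\bar b\ne b$. Every $n$-window and
$(n+1)$-window of $R$ therefore occurs exactly twice in $s'$, and hence exactly twice in $s$.
It follows that both occurrences in $s$ of the first $n$-window of $R$ continue along all of $R$.
Comparing one-letter extensions at the two ends shows that $R$ is a long repeat of $s$, with left
letters $a,\bar a$ and right letters $b,\bar b$.

The first $n+1$ letters of $aR$ occur only once in $s$. So when $w$ spells $aR$, the cycle enters
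the copy preceded by $a$ and follows it to its exit. If $s$ contains $aR\bar b$, then $R$ is not
switched, and the cycle spells $\bar b$ next. If $s$ contains $aRb$, then $R$ is switched, and the
cycle again spells $\bar b$ next. Both cases contradict the fact that $w$ continues with $b$.

Thus $s'$ contains arbitrarily long subwords of $w$ and has a period less than $G$. Every word that
occurs in $s'$ then occurs at least twice. But the cycle contains an exit $e$, and
$s_e^{n+1}$ occurs exactly once in $s$. As $e$ is not dirty, this word occurs exactly once in $s'$,
a contradiction.
\end{proof}

To finish, \emph{mark} each position of $s'$ that starts a minimal absent word, that is, a word
that does not occur in $s$ although all its proper subwords do. A stretch of $s'$ with no mark is a
subword of $s$. In particular there is at least one mark, since $s'\ne s$.

Consider first the marks whose word has length at most $n+1$. Take a maximal subset of them at
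pairwise distance at least $g$. For each chosen mark $i$, the $g$ windows of length $L$ starting at
$i-g+1,\dots,i$ contain the absent word, so they do not occur in $s$. These positions are all
distinct, so the subset has size at most $F/g$.

Any longer minimal absent word has the form $aRb$, where $aR$ and $Rb$ occur in $s$ and $|R|\ge n$.
Then $R$ is a switched long repeat. The number of such marks is at most
\[
\sum_{R\text{ switched}}m'(R)\le2k+\sum_{R\text{ long}}(m'(R)-2)^+\le2k+F/g .
\]
For the last step, each of the first $g$ windows $v$ of length $\ell$ in $R$ has
$m'(v)-m(v)\ge m'(R)-2$. These words are all distinct, over all $R$, because cores are disjoint.
By \eqref{eq:marg}, $\sum_v|m'(v)-m(v)|\le F$.

By the two claims, the marks are covered by at most
\[
2F/g+2k\le14LF/g^2\le224F/(\eps^2L)
\]
intervals of length at most $L$. Declare a tile irregular if some window starting in it contains a
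mark. Each interval makes at most four tiles irregular. The windows starting in a run of regular
tiles cover a stretch with no mark, which is a subword of $s$. This proves Lemma~\ref{lem:stab}. \qed

\section{The Cost of One Base}

It remains to prove Theorem~\ref{thm:conv}. Let $Z=Z_s(2L,\lambda_1)$ be attained at position $i$,
and obtain $s'$ by changing the base at $i+L-1$. The letter counts change, so $s'$ is not a rotation
of $s$. Write $x_j$ and $x'_j$ for the length-$L$ windows of $s$ and $s'$. They differ only for
$j\in\mathcal T=\{i,\dots,i+L-1\}$. For $t\in\mathcal T$, they differ at a single offset $v_t$, and
these offsets are distinct.

Put $\theta=1/(2\gamma)$, $d_{tj}=d(x_t,x_j)$ and $Z_t=\sum_j\theta^{d_{tj}}$. Each $x_t$ with
$t\in\mathcal T$ lies inside $s_i^{2L}$, so $Z_t\ge Z$. We spread the change in window $t$ over its
approximate copies, with weights $a_{tj}=\theta^{d_{tj}}/Z_t$. Define
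\[
\phi_{tj}(y)=\frac{W(y|x'_t)-W(y|x_t)}{W(y|x_j)},\qquad\text{so that}\qquad
Q_{s'}-Q_s=\sum_jW(\cdot|x_j)\sum_{t\in\mathcal T}a_{tj}\phi_{tj}.
\]
Let $\|\cdot\|_j$ be the $L^2$ norm under $W(\cdot|x_j)$. By Cauchy--Schwarz,
\[
\sum_y\frac{(Q_{s'}-Q_s)^2}{Q_s}\le\sum_j\Big\|\sum_{t\in\mathcal T}a_{tj}\phi_{tj}\Big\|_j^2 .
\]

The function $\phi_{tj}$ is a product over offsets. Its factor at $v_t$ has mean zero and second
moment at most $2\gamma$. Its factor at any other offset is identically one if $x_t$ and $x_j$ agree
there, and has second moment at most $\gamma$ if they do not. Hence
$\|\phi_{tj}\|_j^2\le2\gamma^{1+d_{tj}}$.

For $t'\ne t$, the functions $\phi_{tj}$ and $\phi_{t'j}$ are orthogonal unless $x_t$ and $x_j$
differ at $v_{t'}$. So each $\phi_{tj}$ fails to be orthogonal to at most $d_{tj}$ of the others.
Bounding each nonzero cross term by the average of the two squares, and using $1+d\le2^d$, we get
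\[
\sum_y\frac{(Q_{s'}-Q_s)^2}{Q_s}
\le\sum_{t\in\mathcal T}\sum_j(1+d_{tj})\,a_{tj}^2\,2\gamma^{1+d_{tj}}
\le2\gamma\sum_{t\in\mathcal T}\frac{\sum_j\theta^{d_{tj}}}{Z_t^2}\le\frac{2\gamma L}Z .
\]
The $\chi^2$ divergence for one read is thus at most $2\gamma L/(GZ)$, and the relative entropy for
$N$ reads is at most $2\gamma c/Z$. The Bretagnolle--Huber inequality \cite{BH} states that the two
error probabilities of any test sum to at least $\frac12e^{-D}$, where $D$ is the relative entropy
between the hypotheses. Hence $2\delta\ge\frac12e^{-2\gamma c/Z}$, which is the theorem. \qed

\section{Concluding Remarks}

Above the noiseless critical length, random substitutions act on assembly through the soft copy
number. When it is bounded, coverage $O(\log(G/\delta)+\log^2L)$ suffices at any informative error
rate. When it is large, the coverage must grow in proportion, and a nearly proportional increase is
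enough. Nothing needs to be assumed about how the variants within a repeat family are arranged.

The characterization is not exact. It leaves a constant factor in read length, a power $\eps$ and
logarithmic terms. The constants produced by the proof are large, so it does not give numerical
predictions for real genomes of the kind found in \cite{BBT,SCT}. When a tandem array is the only
reason that $L\le\lc$, the only upper bound we prove is Corollary~\ref{cor:poly}. The lower bound
does not cover pure erasures.

Two larger questions remain. The tournament assembler takes exponential time, and we do not know
whether an efficient algorithm can attain \eqref{eq:main} for all genomes. Insertions and deletions
are also outside our model, and it is open which statistic should replace the soft copy number in
their presence.

\end{document}
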